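\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\Pac}{\mathcal{P}^{a.c.}(\R^d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\BP}{\mathrm{BP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the breakdown point of transport maps:\\ a proof by univariate quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
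\maketitle

\begin{abstract}
Avella-Medina and Gonz\'alez-Sanz proved that the breakdown point of an optimal transport map at a point $u$ is given by the Tukey depth of $u$ in the reference measure. We give a short proof of their theorem, in both its population and its finite sample form. Dividing the monotonicity inequality by the distance to $u$ produces an inequality between two real random variables, and hence between their quantiles. Centered at the clean data, this quantile inequality is the lower bound on the breakdown point. Centered at the contamination, it is the upper bound. The argument is the same for discrete and continuous measures, and it gives explicit bounds on the contaminated map.
\end{abstract}

\noindent\textit{Keywords}: Breakdown point, center-outward quantiles, monotone maps, optimal transport, Tukey depth.

\noindent\textit{MSC2020 subject classifications. Primary: 62G35, 62G30}.

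\section{Introduction}

The transport-based quantile function of a distribution $P$ on $\R^d$ is the gradient of a convex function that pushes a fixed reference measure $\mu$ forward to $P$ \cite{CGHH,HBCM}. On the real line with $\mu$ uniform on $[0,1]$, it is the usual quantile function, and its value at $u$ resists a fraction $\min(u,1-u)$ of outliers. Avella-Medina and Gonz\'alez-Sanz \cite{AG} showed that in any dimension this fraction is the Tukey depth of $u$ with respect to $\mu$. In particular, the transport-based median has breakdown point $1/2$ when $\mu$ has a point of depth $1/2$.

In this paper we derive their theorem from the fact that univariate quantiles preserve order. If $T$ is monotone and $T(u)=x$, then for every $z\neq u$ and every center $c$,
\begin{equation}\label{eq:idea}
\Big\langle \frac{z-u}{\|z-u\|},\,x-c\Big\rangle\le \|T(z)-c\|.
\end{equation}
Draw $z$ from $\mu$. The law of the left side does not involve the target measure, except through the vector $x$. The law of the right side depends on nothing but the target measure and $c$. Thus the unknown map disappears when we take quantiles in \eqref{eq:idea}, and two choices of $c$ give the two halves of the theorem.

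\subsection{Breakdown point of the optimal transport map}

Let $u^{(n)}=\{u_1,\dots,u_n\}$ be distinct reference points and let $X^{(n)}=\{X_1,\dots,X_n\}$ be a sample in $\R^d$. An \emph{empirical optimal transport map} $\hat T=\hat T_{X^{(n)}}$ is a one-to-one assignment of the observations to the reference points that minimizes
\begin{equation}\label{eq:OT}
\sum_{j=1}^n\|T(u_j)-u_j\|^2 .
\end{equation}
Ties may be broken by any rule. The problem posed in \cite{AG} is the following.

\begin{question}
How many observations must be replaced in order to send $\hat T(u_i)$ to infinity?
\end{question}

Write $\mathcal{Q}_{\ell,n}$ for the samples of size $n$ that have at least $n-\ell$ points in common with $X^{(n)}$. The \emph{finite sample breakdown point} \cite{DH} is
\[
\BP(\hat T(u_i))=\frac1n\min\Big\{\ell\in\{1,\dots,n\}:\ \sup_{Z^{(n)}\in\mathcal{Q}_{\ell,n}}\|\hat T_{Z^{(n)}}(u_i)-\hat T(u_i)\|=\infty\Big\}.
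\]
The \emph{Tukey depth} \cite{Tukey} of $u$ with respect to a probability measure $\mu$ is
\[
\TD(u;\mu)=\inf_{\|v\|=1}\mu(\{z:\langle z-u,v\rangle\ge0\}).
\]
We put $\TD(u;u^{(n)})=\TD(u;\mu_n)$, where $\mu_n=\frac1n\sum_j\delta_{u_j}$. The reference points are in \emph{general position} if each hyperplane contains at most $d$ of them.

\begin{theorem}[{\cite[Theorem 1.2]{AG}}]\label{thm:gp}
If $u^{(n)}$ is in general position, then
\[
\TD(u_i;u^{(n)})-\frac{d-1}{n}\le \BP(\hat T(u_i))\le \TD(u_i;u^{(n)}).
\]
\end{theorem}

Section~\ref{sec:main} states the version for arbitrary reference points and the population version. We prove all three under the hypotheses of \cite{AG}.

\subsection{Related work}

We know of three earlier arguments linking breakdown of transport maps to Tukey depth. The original one \cite{AG} is geometric. It encloses a ball in a cone with vertex at the value of the map, and shows that a monotone map sends this cone into another, non-convex, cone. It then lets the aperture tend to zero along a subsequence and obtains a contradiction from the limiting masses. This is carried out four times, for the upper and lower bounds in the population and empirical settings. Independently, Paindaveine and Passeggeri \cite{PP} treated the semi-discrete problem, for reference measures with convex support, through an analysis of power cells. More recently, Gonz\'alez-Sanz and Avella Medina \cite{GA} extended the theorem to general convex costs. Their upper bound is a short argument by contradiction. Their lower bound rests on two technical lemmas about sequences of $c$-concave functions, and finite samples are handled separately. We consider only the quadratic cost.

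Our proof shares two ingredients with \cite{AG}: monotonicity, and a contamination placed on a distant ball in a direction of least halfspace mass. The sublevel sets of the left side of \eqref{eq:idea} are cones, so Lemma~\ref{lem:key} below is a quantitative relative of \cite[Lemma 4.1]{AG}. Combining monotonicity with a comparison of masses to bound a transport map at a point is also the method of Colombo and Fathi \cite{CF}. Quantiles of the unnormalized projections $\langle z-u,v\rangle$ appear in \cite[Lemma 3.1]{PP}, where their continuity in $v$ is proved using the convexity of the support. Recentering at the outliers recalls the translation argument of Lopuha\"a and Rousseeuw \cite{LR}, and part (a) of Lemma~\ref{lem:key} has the form of Minsker's bound for the geometric median \cite[Lemma 2.1]{Minsker}.

What we add is the passage to quantiles of the \emph{normalized} projections in \eqref{eq:idea}. As functions of $x$, these are homogeneous and $1$-Lipschitz for every reference measure. Those two properties replace the cone geometry, the subsequences and the limits of measures, and they turn the four arguments by contradiction into one direct estimate.

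\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the population problem. Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\mathcal{P}(\R^d)$ for the Borel probability measures on $\R^d$ and $\Pac$ for the absolutely continuous ones. The closed unit ball is $\B$ and the unit sphere is $\Sph$.

\subsection{Extension of monotone transport maps}

Let $\mu\in\Pac$ and $\nu\in\mathcal{P}(\R^d)$. A \emph{potential} for $\nu$ is a lower semicontinuous convex function $\psi:\R^d\to(-\infty,\infty]$ that is finite and differentiable $\mu$-a.e.\ and whose gradient pushes $\mu$ forward to $\nu$. By McCann's theorem \cite{McCann}, potentials exist and $\nabla\psi$ is $\mu$-a.e.\ unique. To evaluate the transport map at a given point $u$, one uses the subdifferential
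\[
\partial\psi(u)=\{x:\ \psi(z)\ge\psi(u)+\langle x,z-u\rangle\ \text{ for all } z\in\R^d\}.
\]
Adding the subgradient inequalities at $u$ and at $z$ shows that every $x\in\partial\psi(u)$ satisfies
\begin{equation}\label{eq:monpop}
\langle z-u,\nabla\psi(z)-x\rangle\ge0\quad\text{for $\mu$-a.e.\ } z.
\end{equation}

Moreover, $\partial\psi(u)\neq\emptyset$ whenever $\TD(u;\mu)>0$. Indeed, the convex set $\{\psi<\infty\}$ has $\mu$-measure one. A point outside its interior is separated from it by a hyperplane, and so has depth zero, since hyperplanes are $\mu$-null. At interior points a subgradient exists \cite[Theorem 23.4]{Rock}.

\subsection{Population breakdown points}

For $P\in\Pac$, let $\Gamma_\eps(P)$ be the set of all potentials for the absolutely continuous measures of the form $(1-\eps)P+\eps Q$, with $Q\in\mathcal{P}(\R^d)$. Let $\varphi$ be a potential for $P$. Since subdifferentials are sets, \cite{AG} considers two breakdown points:\footnote{As in \cite{GA}, we write an infimum over $\eps$ where \cite{AG} writes a minimum.}
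\begin{align*}
\BP(\partial\varphi(u),P)&=\inf\Big\{\eps\in(0,1):\ \sup_{\psi\in\Gamma_\eps(P)}\ \inf_{x\in\partial\psi(u)}\|x\|=\infty\Big\},\\
\overline{\BP}(\partial\varphi(u),P)&=\inf\Big\{\eps\in(0,1):\ \sup_{\psi\in\Gamma_\eps(P)}\ \sup_{x\in\partial\psi(u)}\|x\|=\infty\Big\}.
\end{align*}

\section{Main results}\label{sec:main}

\subsection{Breakdown points of the optimal transport map}

For reference points that need not be in general position, the lower bound is expressed through the \emph{lower Tukey depth}
\[
\TD^-(u_i;u^{(n)})=\frac{n+1}{n}-\max_{v\in\Sph}\mu_n(\{z:\langle z-u_i,v\rangle\ge0\}).
\]

\begin{theorem}[{\cite[Theorem 3.1]{AG}}]\label{thm:disc}
For all $u^{(n)}$, $X^{(n)}$ and $i$,
\[
\TD^-(u_i;u^{(n)})\le\BP(\hat T(u_i))\le\TD(u_i;u^{(n)}).
\]
\end{theorem}

In the population setting the two bounds coincide.

\begin{theorem}[{\cite[Theorem 3.4 and Remark 3.5]{AG}}]\label{thm:cont}
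Let $\mu,P\in\Pac$ and suppose that $\TD(u;\mu)>0$. Then
\[
\BP(\partial\varphi(u),P)=\overline{\BP}(\partial\varphi(u),P)=\TD(u;\mu).
\]
\end{theorem}

No assumption is made on moments or supports, or on the choice of potentials.

\subsection{Breakdown points of the transport-based quantiles}

Let $K_\tau=\{u:\TD(u;\mu)=\tau\}$. The \emph{transport-based contour} of order $\tau$ is the image $\partial\varphi(K_\tau)$. When $K_{1/2}\ne\emptyset$, the contour of order $1/2$ is the \emph{transport-based median}. The breakdown point of a contour is the infimum of those $\eps$ for which the Hausdorff distance between $\partial\varphi(K_\tau)$ and $\partial\psi(K_\tau)$ is unbounded over $\psi\in\Gamma_\eps(P)$.

\begin{corollary}[{cf.\ \cite[Corollary 3.9]{AG}}]\label{cor:contours}
Let $\mu,P\in\Pac$, and let $\tau\in(0,1/2]$ be such that $K_\tau\neq\emptyset$. Then the contour of order $\tau$ has breakdown point $\tau$. In particular, if $\mu$ has a point of depth $1/2$, the median has breakdown point $1/2$.
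\end{corollary}

Empirical contours, which require an interpolation of $\hat T$, are also discussed in \cite{AG}. We do not revisit them.

\section{Proof of main results}\label{sec:proofs}

Fix any $\mu\in\mathcal{P}(\R^d)$ and $u\in\R^d$. For $z,w\in\R^d$, set
\[
s(z,w)=\frac{\langle z-u,w\rangle}{\|z-u\|}\quad\text{if } z\ne u,\qquad\qquad s(u,w)=\|w\|.
\]
For $\alpha\in(0,1]$, let $q_\alpha(w)$ be the $\alpha$-quantile of the bounded random variable $s(\cdot,w)$ under $\mu$. That is,
\begin{equation}\label{eq:quantile}
q_\alpha(w)\le t\iff\mu(\{z:s(z,w)\le t\})\ge\alpha .
\end{equation}
Each function $s(z,\cdot)$ is positively homogeneous and $1$-Lipschitz. So is $q_\alpha$, because quantiles preserve order and commute with scalings and shifts. Halfspaces enter through the case $t=0$ of \eqref{eq:quantile}: for $v\in\Sph$,
\begin{equation}\label{eq:sign}
q_\alpha(v)>0\iff\mu(H_v)<\alpha,\qquad\text{where } H_v=\{z\neq u:\langle z-u,v\rangle\le0\}.
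\end{equation}

The next lemma contains the whole argument. A ball of target mass $\alpha$ holds the value of the map in place if $\alpha$ exceeds the mass of every $H_v$. It can drag that value away if $\alpha$ exceeds the mass of a single $H_v$.

\begin{lemma}\label{lem:key}
Let $T$ push $\mu$ forward to $\nu$, and let $x\in\R^d$ satisfy
\begin{equation}\label{eq:mon}
\langle z-u,T(z)-x\rangle\ge0\ \text{ for $\mu$-a.e.\ } z,\qquad\text{and}\qquad x=T(u)\ \text{ if }\mu(\{u\})>0 .
\end{equation}
Then, for all $c\in\R^d$ and $r\ge0$,
\begin{equation}\label{eq:key}
\nu(c+r\B)\ge\alpha\quad\Longrightarrow\quad q_\alpha(x-c)\le r .
\end{equation}
In particular:
\begin{enumerate}[\rm(a)]
\item If $\mu(H_v)<\alpha$ for every $v\in\Sph$, then $\kappa_\alpha:=\min_{\Sph}q_\alpha>0$, and
\[
\nu(r\B)\ge\alpha\quad\Longrightarrow\quad\|x\|\le r/\kappa_\alpha .
\]
\item If $\mu(H_v)<\alpha$ for some $v\in\Sph$, then $q_\alpha(v)>0$, and for every $k>0$,
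\[
\nu(-kv+\B)\ge\alpha\quad\Longrightarrow\quad\|x\|\ge k\,q_\alpha(v)-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mon} and the Cauchy--Schwarz inequality,
\[
s(z,x-c)\le s(z,T(z)-c)\le\|T(z)-c\|\quad\text{for $\mu$-a.e.\ } z.
\]
The right side is at most $r$ with probability $\nu(c+r\B)\ge\alpha$, so \eqref{eq:quantile} gives \eqref{eq:key}. The positivity claims follow from \eqref{eq:sign} and the continuity of $q_\alpha$ on the compact sphere. For (a), take $c=0$:
\[
\kappa_\alpha\|x\|\le q_\alpha(x)\le r.
\]
For (b), take $c=-kv$ and $r=1$:
\[
k\,q_\alpha(v)=q_\alpha(kv)\le q_\alpha(x+kv)+\|x\|\le1+\|x\|.\qedhere
\]
\end{proof}

The constants $\kappa_\alpha$ and $q_\alpha(v)$ do not depend on $\nu$, $T$ or $x$. It only remains to compute the range of $\mu(H_v)$ in each setting.

\subsection{Population transport map: proof of Theorem~\ref{thm:cont}}\label{sec:proofcont}

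Put $\tau=\TD(u;\mu)$. Since hyperplanes are $\mu$-null, $\mu(H_v)+\mu(H_{-v})=1$, and
\[
\inf_v\mu(H_v)=\tau,\qquad\sup_v\mu(H_v)=1-\tau .
\]
For every potential $\psi$ the set $\partial\psi(u)$ is nonempty. By \eqref{eq:monpop}, each of its elements satisfies \eqref{eq:mon} with $T=\nabla\psi$.

\emph{Lower bound.} Let $\eps<\tau$. Choose $\alpha\in(1-\tau,1-\eps)$, and then $r$ with $(1-\eps)P(r\B)\ge\alpha$. Every measure $(1-\eps)P+\eps Q$ gives mass at least $\alpha$ to $r\B$. By Lemma~\ref{lem:key}(a),
\begin{equation}\label{eq:bias}
\|x\|\le r/\kappa_\alpha\quad\text{for all }\psi\in\Gamma_\eps(P)\text{ and all }x\in\partial\psi(u).
\end{equation}

\emph{Upper bound.} Let $\eps\in(\tau,1)$ and choose $v$ with $\mu(H_v)<\eps$. Let $Q_k$ be uniform on $-kv+\B$, and let $\psi_k\in\Gamma_\eps(P)$ be any potential for $(1-\eps)P+\eps Q_k$. By Lemma~\ref{lem:key}(b) with $\alpha=\eps$,
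\[
\inf_{x\in\partial\psi_k(u)}\|x\|\ge k\,q_\eps(v)-1\longrightarrow\infty\quad\text{as } k\to\infty .
\]
Thus both breakdown points equal $\tau$.\qed

\begin{remark}
The constant in \eqref{eq:bias} can be explicit. If $u=0$ and $\mu$ is rotation invariant, then $\kappa_\alpha$ is the $\alpha$-quantile of one coordinate of a uniform point on the sphere. For $d=3$ it equals $2\alpha-1$. In that case, if $P(r\B)=1$ and $\eps<1/2$, Lemma~\ref{lem:key}(a) with $\alpha=1-\eps$ gives $\|x\|\le r/(1-2\eps)$ for all $\psi\in\Gamma_\eps(P)$ and $x\in\partial\psi(0)$.
\end{remark}

\subsection{Empirical optimal transport: proof of Theorems~\ref{thm:disc} and~\ref{thm:gp}}

Take $\mu=\mu_n$ and $u=u_i$. Each $H_v$ is a closed halfspace from which the atom $u_i$ has been removed, so
\[
\min_v\mu_n(H_v)=\TD(u_i;u^{(n)})-\frac1n,\qquad\max_v\mu_n(H_v)=1-\TD^-(u_i;u^{(n)}).
\]
Let $T$ be any optimal map onto a sample $Z^{(n)}$. It pushes $\mu_n$ forward to the empirical measure $\nu$ of $Z^{(n)}$. Exchanging $T(u_i)$ and $T(u_j)$ cannot decrease \eqref{eq:OT}, which means that $\langle u_j-u_i,T(u_j)-T(u_i)\rangle\ge0$. Hence $x=T(u_i)$ satisfies \eqref{eq:mon}.

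\emph{Lower bound.} Let $\ell/n<\TD^-(u_i;u^{(n)})$. Put $\alpha=1-\ell/n$, which exceeds every $\mu_n(H_v)$, and $r=\max_j\|X_j\|$. For all $Z^{(n)}\in\mathcal{Q}_{\ell,n}$ we have $\nu(r\B)\ge\alpha$, so $\|T(u_i)\|\le r/\kappa_\alpha$ by Lemma~\ref{lem:key}(a).

\emph{Upper bound.} Let $\alpha=\ell/n=\TD(u_i;u^{(n)})$ and choose $v$ with $\mu_n(H_v)<\alpha$. Replace $\ell$ observations by points of $-kv+\B$. By Lemma~\ref{lem:key}(b), $\|T(u_i)\|\ge k\,q_\alpha(v)-1\to\infty$ as $k\to\infty$. This proves Theorem~\ref{thm:disc}.

For Theorem~\ref{thm:gp}, note that $n\TD^-(u_i;u^{(n)})=m+1$, where $m$ is the least number of reference points in an open halfspace with $u_i$ on its boundary. In general position, the closure of a minimizing halfspace contains at most $m+d$ points. Hence $\TD^-(u_i;u^{(n)})\ge\TD(u_i;u^{(n)})-(d-1)/n$, and Theorem~\ref{thm:disc} applies.\qed

\subsection{Depth contours: proof of Corollary~\ref{cor:contours}}

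We need \eqref{eq:bias} uniformly over $u$ in $D=\{u:\TD(u;\mu)\ge\tau\}$. This set is closed, since the mass of a halfspace varies continuously under translation. It is bounded, since a point outside a ball of mass greater than $1-\tau$ has depth less than $\tau$.

Let $\eps<\tau$, and take $\alpha$ and $r$ as in Section~\ref{sec:proofcont}. For $\delta>0$, consider
\[
O_\delta=\big\{(u,v)\in\R^d\times\Sph:\ \mu(\{z:\langle z-u,v\rangle>\delta\|z-u\|\})>1-\alpha\big\}.
\]
These sets are open by Fatou's lemma, and they increase as $\delta\downarrow0$. Their union contains the compact set $D\times\Sph$, because $1-\alpha<\tau$. Hence a single $O_\delta$ contains it. By \eqref{eq:quantile}, $\kappa_\alpha\ge\delta$ at every $u\in D$.

By \eqref{eq:bias}, the nonempty sets $\partial\psi(K_\tau)$, $\psi\in\Gamma_\eps(P)$, all lie in $(r/\delta)\B$. They include $\partial\varphi(K_\tau)$, so there is no breakdown. If instead $\eps>\tau$, the upper bound of Section~\ref{sec:proofcont}, applied at one point $u\in K_\tau$, shows that $\partial\psi_k(K_\tau)$ contains points arbitrarily far from the bounded set $\partial\varphi(K_\tau)$.\qed

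\end{document}
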